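\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\ZZ{\mathcal{Z}}
\def\wh{\widehat}
\def\ov{\overline}
\DeclareMathOperator{\supp}{supp}

\title[Spectral set conjecture on $\Z_{p^n}\times\Z_{p^2}$]{Compatible slopes and the spectral set conjecture on $\Z_{p^n}\times\Z_{p^2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that tiles and spectral sets coincide in $\Z_{p^n}\times\Z_{p^2}$ for every prime $p$ and every $n\le4$. This range is optimal: both implications fail in $\Z_{5^5}\times\Z_{5^2}$. For each fixed prime, the conjecture holds for all $n$ if and only if it holds for $n=5$, and we identify the obstruction as a finite problem in $\Z_{p^2}\times\Z_{p^2}$.
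\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite abelian group. A set $A\subset G$ is a \emph{tile} if $A\oplus B=G$ for some $B$. It is \emph{spectral} if some set of characters is an orthogonal basis of $L^2(A)$. Fuglede's spectral set conjecture \cite{f}, read in $G$, says that these two classes of sets are equal. Counterexamples in finite groups have disproved the Euclidean conjecture in dimension at least three \cite{t,km,fmm}, and lately in the plane, where Zhang \cite{z2} used $\Z_{60}\times\Z_{12}$.

Among $p$-groups with two generators, the conjecture was proved on $\Z_p\times\Z_p$ by Iosevich, Mayeli and Pakianathan \cite{imp}, on $\Z_{p^2}\times\Z_p$ by Shi \cite{shi}, and on $\Z_{p^n}\times\Z_p$ by Zhang \cite{z1}. On $\Z_{p^2}\times\Z_{p^2}$, Zhou \cite{zhou} showed that tiles are spectral and that spectral sets of $p$-power size are tiles. We study the whole family $\Z_{p^n}\times\Z_{p^2}$. Our main result is the following.

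\begin{thm}\label{main}
\begin{enumerate}
\item Let $p$ be any prime and $n\le4$. A subset of $\Z_{p^n}\times\Z_{p^2}$ is spectral if and only if it is a tile.
\item Each of $\Z_{5^5}\times\Z_{5^2}$ and $\Z_{5^4}\times\Z_{5^3}$ contains a tile which is not spectral and a spectral set which is not a tile.
\end{enumerate}
\end{thm}

A counterexample remains one in any larger group. So part (2) gives non-spectral tiles in $\Z_{5^4}^2$, contrary to \cite[Conjecture 1.1]{shi}, and all pairs of exponents but one are decided.

\begin{cor}
Let $n\ge m\ge1$ and $(n,m)\ne(3,3)$. The spectral set conjecture holds on $\Z_{p^n}\times\Z_{p^m}$ for every prime $p$ if and only if $m=1$ or $n+m\le6$.
\end{cor}

The failure at $n=5$ has a single cause. In Section~\ref{sec:comb} we define a relation between subsets of $\Z_{p^2}$, called \emph{linking}.

\begin{thm}\label{dich}
For a prime $p$, the following are equivalent.
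\begin{enumerate}
\item The spectral set conjecture holds on $\Z_{p^n}\times\Z_{p^2}$ for all $n$.
\item Every tile in $\Z_{p^5}\times\Z_{p^2}$ is spectral.
\item Every spectral set in $\Z_{p^5}\times\Z_{p^2}$ is a tile.
\item Linking is a symmetric relation.
\end{enumerate}
\end{thm}

We also show, for all $p$ and $n$, that spectral sets in $\Z_{p^n}\times\Z_{p^2}$ have $p$-power size (Proposition~\ref{size}). Two questions are not settled here: the pair $(3,3)$, and the symmetry of linking for $p\ge7$.

Our basic tool is the equi-distributed property of \cite{shi}. We combine it with the averaged positive definite weak tilings of Kiss, Matolcsi, Matolcsi and Somlai \cite{kmms}, which Fan and Kiss \cite{fk} have used inductively in cyclic groups. Dual sets are a form of the universal spectrum criterion of Lagarias and Szab\'o \cite{ls}. Lemma~\ref{selfdual} extends a self-duality found by Zhou \cite{zhou}. The last step of the counterexamples is the layering method of \cite{km,fmm,z2}.

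Section~\ref{sec:pre} contains preliminaries. Sections~\ref{sec:equi} and~\ref{sec:comb} treat equi-distribution and compatible slopes. Section~\ref{sec:prop} proves the two main propositions, and Sections~\ref{sec:ts} and~\ref{sec:st} deduce the two directions of the conjecture. The counterexamples are in Section~\ref{sec:counter}.

\subsection*{Notation}
\begin{itemize}
\item Characters are homomorphisms $\chi:G\to\Q/\Z$, and $\wh f(\chi)=\sum_zf(z)e(\chi(z))$ with $e(t)=e^{2\pi it}$. We put $\ZZ_A=\{\chi:\wh1_A(\chi)=0\}$.
\item The \emph{class} of $z$ is the set of generators of $\langle z\rangle$. We write $D(A)$ for the union of the classes of the non-zero elements of $A-A$.
\item A \emph{multiset} is a function $\mu\ge0$ with integer values, and $\mu(E)=\sum_{z\in E}\mu(z)$. The set $E$ is \emph{occupied} if $\mu(E)>0$.
\item $[0,k)=\{0,\dots,k-1\}$. ``Valuation'' means $p$-adic valuation.
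\end{itemize}

\section{Preliminary}\label{sec:pre}

In this section $G$ is a finite abelian $p$-group.

\subsection{Spectral sets and tiles in $G$}
We use the following standard facts; see \cite[Sections 2 and 3]{shi}. The set $\ZZ_A$ is a union of classes. A set $\Lambda\subset\wh G$ is a spectrum of $A$ if and only if $|\Lambda|=|A|$ and $D(\Lambda)\subset\ZZ_A$, and then $A$ is a spectrum of $\Lambda$. A subset of a subgroup is a tile (resp.\ spectral) there if and only if it is so in $G$.

For a multiset $\mu$ and $\chi\ne0$, we have $\wh\mu(\chi)=0$ if and only if, inside each coset of $\ker p\chi$, the $p$ cosets of $\ker\chi$ have equal mass. This is the \emph{equi-distributed property}.

On a cyclic $p$-group, if $\wh\mu$ vanishes on $d$ classes, then $p^d$ divides the mass of $\mu$. If the non-zero differences of $X\subset\Z_{p^n}$ have valuations in $I$, then $|X|\le p^{|I|}$. In case of equality $X$ is \emph{homogeneous}: every occupied residue class modulo $p^i$ has $p$ occupied subclasses modulo $p^{i+1}$ if $i\in I$, and one otherwise.

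\subsection{Weak complements}
A \emph{weak complement} of $A$ is a function $g$ on $G$, constant on classes, with
\[
g\ge0,\qquad \wh g\ge0,\qquad g(0)=1,\qquad 1_A*g=1 .
\]
Then $g=0$ on $D(A)$, and $\wh g(\chi)=0$ for $\chi\notin\ZZ_A\cup\{0\}$.

Let $f_A$ be the average of $1_A*1_{-A}/|A|$ over classes. Its support is $D(A)\cup\{0\}$, and $\wh f_A\ge0$ has zero set $\ZZ_A$. Taking Fourier transforms gives two examples.
\begin{itemize}
\item If $A\oplus B=G$, then $f_B$ is a weak complement of $A$. In particular $D(A)\cap D(B)=\emptyset$.
\item If $\Lambda$ is a spectrum of $A$, then $g_\Lambda=\wh f_\Lambda/|\Lambda|$ is a weak complement of $A$. Its zero set is $\ZZ_\Lambda$, and $\supp\wh g_\Lambda=D(\Lambda)\cup\{0\}$.
\end{itemize}

A \emph{dual set} for $g$ is a set $A^*\subset\wh G$ with $|A^*|=|G|/|A|$ and $\wh g=0$ on $D(A^*)$. Thus \emph{a dual set for $f_B$ is a spectrum of $B$, and a dual set for $g_\Lambda$ is a tiling complement of $\Lambda$.}

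Call $U\subset G$ \emph{free} if $g=0$ on $D(U)$. In that case
\[
|U|=\frac1{|G|}\sum_\chi\wh g(\chi)|\wh1_U(\chi)|^2\ge\frac{|U|^2}{|A|}.
\]
So $|U|\le|A|$, and if equality holds then $g$ is a weak complement of $U$. For a subgroup $P$, let $\omega(P)$ be the largest size of a free subset of $P$. If $P$ is cyclic and $g$ vanishes on exactly $d$ of its classes, then $\omega(P)=p^d$.

Call a group \emph{thin} if it is cyclic or isomorphic to $\Z_{p^k}\times\Z_p$. The next lemma contains the theorem of \cite{z1}.

\begin{lem}\label{thin}
Let $g$ be a weak complement of $A\subset G$. If $P\le G$ is thin, then $\omega(P)$ is a power of $p$. If $G$ is thin, then $|A|$ is a power of $p$ and $g$ has a dual set.
\end{lem}
\begin{proof}
Split $P\setminus\{0\}$ into two unions of classes $E,F$. We claim that there are $U,V\subset P$ with $D(U)\subset E$, $D(V)\subset F$ and $|U||V|=|P|$. If $P$ is cyclic, distribute the $p$-adic digits between $U$ and $V$. For $P=\Z_{p^k}\times\Z_p$ use induction on $k$. If all $(1,a)$ lie in $E$, take a pair for $\{(x,y):p\mid x\}$ and add $[0,p)(1,0)$ to $U$; likewise for $F$. Otherwise some $(1,a)\in E$ and some $(1,b)\in F$. Then take a pair for the cyclic group $pP$, add $[0,p)(1,a)$ to $U$, and add $[0,p)(1,b)$ to $V$.

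Let $F=P\cap\supp g\setminus\{0\}$. Every free subset of $P$ forms a direct sum with $V$, so $\omega(P)=|U|$ divides $|P|$. Also $\omega(G)=|A|$. Finally, apply the claim in $\wh G$ with $F=\supp\wh g\setminus\{0\}$. The characters in $V$ are orthogonal on $A$, so $|V|\le|A|$ and $|U|\ge|G|/|A|$.
\end{proof}

\section{Equi-distribution on lines}\label{sec:equi}

From now on $G=\Z_{p^n}\times\Z_{p^2}$ with $n\ge2$. Put $C=p^2G$ and $\ov G=G/C=\Z_{p^2}^2$; a bar denotes images in $\ov G$. Let $\mu_A$ be the image of $A$ in $\ov G$, as a multiset. For $s\in\Z_{p^2}$ with residue $\sigma\in\F_p$, put
\[
C_s=\langle(1,s)\rangle,\quad L_\sigma=pC_s,\quad M_\sigma=C_s+pG,\quad H=\{(x,y):p\mid x\}.
\]
The maximal subgroups of $G$ are $H$ and the $M_\sigma$. The groups $M_\sigma$ and $pG$ are thin. In $G$ or in $\ov G$, the cosets of $pG$, $H$ and $M_\sigma$ are called \emph{cells}, \emph{columns} and \emph{$\sigma$-lines}. The cells form an affine plane over $\F_p$. A $\sigma$-line with at least two occupied cells is a \emph{secant}.

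A set or multiset \emph{has slope $s$} if two of its points differ by an element of the class of $(1,s)$. It \emph{determines} $\sigma$ if it has a slope $s\equiv\sigma \pmod p$. The class of $(1,s)$ is a union of cosets of $C$, so $A$ and $\mu_A$ have the same slopes.

For $z=(x,y)\in\ov G$ put $\chi^z(x',y')=(xy'-yx')/p^2$. This identifies $\ov G$ with $C^\perp$. We write $\chi_s=\chi^{(1,s)}$; its kernel in $G$ is $C_s$.

A multiset $\mu$ on $\ov G$ is \emph{$\sigma$-balanced} if each occupied $\sigma$-line contains exactly $p$ occupied cosets of $\ov L_\sigma$, all of the same mass. On a secant this means:
\begin{equation}\label{sec}
\text{the line has mass $pc$, and each occupied cell has mass $ac$ with $0<a<p$.}
\end{equation}
By the equi-distributed property,
\begin{equation}\label{bal}
\text{if $t\equiv\sigma$ is not a slope of $\mu$ and $\wh\mu(\chi_t)=0$, then $\mu$ is $\sigma$-balanced.}
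\end{equation}

Let $g$ be a weak complement of $A$. Call $\sigma$ \emph{mixed} if $A$ has a slope $s\equiv\sigma$ and $g(1,t)>0$ for some $t\equiv\sigma$.

\begin{lem}\label{mixed}
If $\sigma$ is mixed, then $\wh g(\chi_t)=p^ng(1,t)$ for all $t\equiv\sigma$, and $\mu_A$ is $\sigma$-balanced.
\end{lem}
\begin{proof}
If $\phi$ is constant on classes, then $(p-1)\wh\phi(\chi_t)=p\,\phi(C_t)-\phi(M_\sigma)$. Hence
\[
\wh\phi(\chi_t)-\wh\phi(\chi_s)=p^n\bigl(\phi(1,t)-\phi(1,s)\bigr)\qquad(s\equiv t\equiv\sigma).
\]
Take $s,t$ as in the definition and $\phi=f_A$. We get $\wh f_A(\chi_s)>0$, so $\wh g(\chi_s)=0=g(1,s)$. Now $\phi=g$ gives the formula. If $g(1,t)>0$, it follows that $\chi_t\in\ZZ_A$, and \eqref{bal} applies.
\end{proof}

A \emph{grid} is a set $T\subset\ov G$, not contained in a column, such that for every $\sigma$ each $\sigma$-line contains exactly $p$ points of $T$, lying in distinct cosets of $\ov L_\sigma$. A \emph{transversal}, meaning a set with one point in each cell, is a grid. By Fourier analysis on $\F_p^2$, the number $m_j$ of points of a grid in a cell depends only on its column $j$. We have $\sum m_j=p$ and $m_j<p$. Two points in one cell differ by an element of $V=\langle(0,p)\rangle$.

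\begin{lem}\label{selfdual}
Let $T$ be a grid and $z\neq0$. Then $\wh1_T(\chi^z)\ne0$ if and only if $z\in D(T)$.
\end{lem}
\begin{proof}
Let $N(P)$ be the number of pairs in $T\times T$ with difference in $P$. Then $\wh1_T(\chi)=0$ if and only if $pN(\ker\chi)=N(\ker p\chi)$. Let $L\le\langle z\rangle$ have order $p$, and let $M=\{w:pw\in L\}$. Then $N(M)=pN(L)$: these numbers are $p^3$ and $p^2$ if $L\ne V$, and $p^2\sum m_j^2$ and $p\sum m_j^2$ if $L=V$. If $z$ has order $p^2$, the condition for a zero becomes $N(\langle z\rangle)=N(L)$. If $z$ has order $p$, it becomes $N(L)=p^2$. Both say that $z\notin D(T)$.
\end{proof}

\section{Compatible slopes}\label{sec:comb}

We say that $s\in\Z_{p^2}$ is \emph{compatible} with a grid $T$ if $y-sx$ is bijective on $T$. Equivalently, $s$ is not a slope of $T$. The power sums in the next proof are borrowed from a known competition problem on functions $F$ such that $F(x)+kx$ is bijective for many $k$.

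\begin{lem}\label{power}
Let $T$ be a grid with a compatible slope in every residue class modulo $p$, and let $\ell=x+pay$. Then the multiset $\ell(T)$ is not invariant under translation by $p$, and its multiplicities are not all divisible by $p$.
\end{lem}
\begin{proof}
Let $1\le k\le p-1$. The polynomial $\sum_T(y-s\ell)^k$ in $s$ takes one value in $\Z_{p^2}$ at $p$ points which are distinct modulo $p$. So it is constant, and $\sum_T\ell^k=0$. If the lemma fails, then $\sum_T\ell^k=p\sum_jm_jj^k$. (For $p=2$ in the invariant case, the two pairs give an extra $2+2=0$.) So $\sum_jm_jj^k\equiv0\pmod p$ for $0\le k\le p-1$. Hence $p$ divides every $m_j$, which is false.
\end{proof}

A \emph{digit set} is a set of $p$ elements of $\Z_{p^2}$ which are distinct modulo $p$. Its Fourier transform vanishes only at the characters of order $p$. A \emph{comb} is a transversal of the form
\[
T=\bigcup_{x\in X}\{x\}\times Y_x .
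\]
The digit set $X$ is its \emph{base}, and the digit sets $Y_x$ are its \emph{teeth}. It is an \emph{$R$-comb} if every element of $R\subset\Z_{p^2}$ is compatible with it. The pair $(R,R')$ is \emph{linked} if
\begin{center}
\emph{there is an $R$-comb each of whose teeth is the base of some $R'$-comb.}
\end{center}
The family of bases of $R$-combs is invariant under translations and dilations by units. The reflection $y\mapsto-y$ shows that replacing $R$ by $-R$, or $R'$ by $-R'$, does not affect linking.

\begin{rem}
For $p\le3$ every digit set is an affine image of $[0,p)$, so linking is symmetric.
\end{rem}

\begin{lem}\label{few}
A comb has at most $p-1$ compatible slopes.
\end{lem}
\begin{proof}
Let $\zeta=e(1/p^2)$. With non-negative representatives, write $\sum_{y\in Y_x}u^y=\Phi_p(u)q_x(u)$, where $q_x\in\Z[u]$ and $q_x(1)=1$. Each compatible $s$ gives a root $\zeta^{-s}$ of $\sum_xq_x(\zeta)u^x$. Modulo $1-\zeta$ this polynomial is $\sum_{x\in X}u^x$, which has $1$ as a root of multiplicity exactly $p-1$.
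\end{proof}

\begin{lem}\label{redei}
Let $T$ be a comb and let $\mu$ be a multiset on $\ov G$ of mass $p^r$. Suppose that $\mu*1_T$ is constant and that every slope of $\mu$ is compatible with $T$. Then $\mu$ is supported in one column or in one $\sigma$-line.
\end{lem}
\begin{proof}
Suppose not. For each $\sigma$, the comb has a slope $s\equiv\sigma$. It is not a slope of $\mu$, and $\wh\mu(\chi_s)=0$ by Lemma~\ref{selfdual}. So $\mu$ is $\sigma$-balanced. Any two occupied cells in different columns lie on a secant. By \eqref{sec}, the masses of all occupied cells have the same valuation $v$, and those of secants have valuation $v+1$. As no secant carries all the mass, $r\ge v+2$.

The non-zero terms of $\sum_{z\in T}\mu(w-z)=p^{r-2}$ come from a single tooth, because $\mu$ and $T$ have no common slope. So for a fixed tooth $Y$, each sum $\sum_{y\in Y}\mu(x,y'-y)$ is $0$ or $p^{r-2}$. Summing over $y'\in p\Z_{p^2}$ shows that $p^{r-2}$ divides $\mu(\{x\}\times\Z_{p^2})$. This mass depends only on $x$ modulo $p$, since $(0,1)\in D(T)$ gives $\wh\mu(\chi^{(0,1)})=0$. Thus $p^{r-1}$ divides the mass of every column.

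Let $P$ be an occupied cell lying on $k$ secants. Then $1\le k\le p-1$ by Lemma~\ref{few}. Adding up the column and the secants through $P$ gives $p^r\equiv-k\mu(P)\pmod{p^{v+1}}$, a contradiction.
\end{proof}

\begin{lem}\label{five}
Let $p=5$, $R=\{\pm1,\pm7\}$ and $R'=\{0,1,6,11\}$. Then $(R,R')$ is linked and $(R',R)$ is not.
\end{lem}
\begin{proof}
Put $E=R\cup\{0\}$. Then $16E=\{0,9,12,13,16\}$ and $21E=\{0,3,4,21,22\}$, and one checks that $21E$ and the four sets $r+16E$, $r\in R$, partition $\Z_{25}$. As $R$ is a multiplicative group, $(\{0\}\times21E)\cup(R\times16E)$ is an $R$-comb. The set
\[
\{(x,r+16x):x\in E,\ r\in R\}\cup\{(x,21x):x\in E\}
\]
is a comb with base $E$. It is compatible with $0$ by the same partition. It is compatible with $1,6,11$, because these are $\equiv1\pmod5$ and differ from $16$ and $21$. So $(R,R')$ is linked.

Let $[a]\in E$ be the lift of $a\in\F_5$. Then $[a+b]=[a]+[b]+5\gamma(a,b)$, where
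\[
\gamma(a,b)=a^4b+2a^3b^2+2a^2b^3+ab^4 .
\]
Write a digit set as $\{[a]+5\phi(a)\}$ with $\phi(a)=\sum_{i\le4}\phi_ia^i$, and put $\kappa=\phi_3-2\phi_4^2$. Translation by $[c]$ replaces $\phi(a)$ by $\phi(a-c)+\gamma(a,-c)$. This changes $\phi_4$ by $-c$ and preserves $\kappa$. So $\kappa$ is translation invariant. The following two claims finish the proof.

\smallskip
\textbf{Claim 1:} \emph{The base of an $R$-comb has $\kappa=0$.}

Write the comb as $\{([x]+5\phi(x),[y]+5\psi(x,y))\}$, with $\psi$ of degree at most $4$ in each variable. After a translation, $\phi_4=0$ and $\psi$ has no monomial $y^4$. Compatibility with $[1/r]$, for $r\in\F_5^*$, says that for each $c\in\F_5$ the function
\[
F(z)=\gamma(c,z)+\psi(rz,c+z)-r^{-1}\phi(rz)=\sum_{i\le4}f_iz^i
\]
permutes $\F_5$. So $\sum F=\sum F^2=0$, that is, $f_4=0$ and $f_2^2+2f_1f_3=0$.

Write $\psi=-x^4y+\theta$ with $\theta=\sum\theta_{ij}x^iy^j$. As functions of $z$,
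\[
\gamma(c,z)-r^4z^4(c+z)=(c^4-1)z+2c^3z^2+2c^2z^3 .
\]
So $f_4=0$ says that $\theta$ sums to zero on all lines of non-zero slope. The monomial $x^iy^j$ with $i+j\ge4$ contributes $-\binom j{4-i}r^ic^{i+j-4}$ to this sum, and $x^4y^4$ also contributes a constant. Hence $\theta$ is a cubic polynomial plus a multiple of $y^4-x^4$. This multiple is zero by our normalization. Therefore
\[
f_3=2c^2+P,\qquad f_2=2c^3+Qc+S,\qquad f_1=c^4+Uc^2+Vc+W,
\]
where $P,Q,S,U,V,W$ depend only on $r$, and
\[
P=\theta_{03}+\theta_{12}r+(\theta_{21}-\phi_3)r^2+\theta_{30}r^3,\quad
Q=3\theta_{03}+2\theta_{12}r+\theta_{21}r^2,\quad U=3\theta_{03}+\theta_{12}r .
\]
Expand $f_2^2+2f_1f_3=0$ in $c$, using $c^6=c^2$. The coefficients give
\[
Q+U=2P,\quad S+V=0,\quad W=3+Q^2+2PU,\quad QS+PV=0,\quad S^2+2PW=0 .
\]
The first equation, for all four $r$, gives $\theta_{03}=\theta_{12}=\theta_{30}=0$ and $\theta_{21}=2\phi_3$. So $U=0$, $P=\phi_3r^2$ and $Q=2P$. The others give $PS=0$ and $W=3-\phi_3^2$. If $\phi_3\neq0$, then $S=0$, hence $W=0$ and $\phi_3^2=3$. But $3$ is not a square in $\F_5$.

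\smallskip
\textbf{Claim 2:} \emph{Every $R'$-comb has a tooth with $\kappa\ne0$.}

On the line $y\equiv x+c\pmod 5$, the five points of the comb have only the slopes $16$ and $21$. Modulo $\ov L_1$ this line is an affine plane over $\F_5$, in which three non-collinear points would give three slopes. So the five points satisfy $y=y_c+(16+5\tau(c))x$ with $\tau(c)\in\{0,1\}$. The digit set $Y_x-16x$ is then given by a function $\alpha+x\tau$, with $\alpha$ independent of $x$. Its invariant $\kappa$ is a polynomial of degree at most two in $x\in\F_5$, with quadratic coefficient $-2(\sum_c\tau(c))^2$. If it vanishes for all $x$, then $\tau$ is constant. Compatibility with $0$ then makes $\Z_{25}$ the direct sum of two digit sets. This is impossible, as neither Fourier transform vanishes at a character of order $25$.
\end{proof}

\section{Properties of spectral sets and tiles}\label{sec:prop}

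We first construct dual sets, and then show that spectral sets have the size needed for this construction.

\begin{prop}\label{dual}
Let $g$ be a weak complement of $A\subset G$, where $N=|A|$ is a power of $p$. If $n\le3$, or if linking is symmetric, then $g$ has a dual set. If $n=4$, then $g$ has a dual set unless all of the following hold:
\begin{itemize}
\item[(a)] at least two residues $\sigma$ are mixed;
\item[(b)] $\mu_A=p\,1_T$ for a comb $T$;
\item[(c)] each column of $A$ is a translate of $\{(p^2z,y):(y,z)\in T_j\}$ for a comb $T_j$.
\end{itemize}
\end{prop}
\begin{proof}
By Lemma~\ref{thin} and induction on $n$, we may assume that dual sets exist in the maximal subgroups of $G$.

\smallskip
\textbf{Step 1:} \emph{Reductions.} Suppose that a maximal subgroup $M$ contains a free set $U$ of size $N$. Then $g|_M$ is a weak complement of $U$ in $M$. Its transform is the average of $\wh g$ over cosets of $M^\perp$, and $\wh g=0$ on $M^\perp\setminus\{0\}$. So the preimage in $\wh G$ of a dual set for $g|_M$ is a dual set for $g$. Suppose next that $\supp g\subset H$. Then $g|_H$ is a weak complement of $A\cap H$, the function $\wh g$ is $H^\perp$-periodic, and any lift of a dual set for $g|_H$ works.

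Assume that neither case occurs. Then $\omega(M_\sigma)\le N/p$ by Lemma~\ref{thin}, so every $\sigma$-line contains exactly $N/p$ points of $A$. Thus the size of a cell depends only on its column. At least two columns are occupied, so $A$ determines every $\sigma$. The set $K$ of mixed residues is therefore non-empty.

Let $\sigma\in K$. By Lemma~\ref{mixed}, each occupied coset of $L_\sigma$ has $N/p^2$ points. For a slope $s\equiv\sigma$ of $A$ we have $p\,\omega(L_\sigma)=\omega(C_s)\le N/p$. Hence $\omega(L_\sigma)=N/p^2$. If some $\sigma'\notin K$, then $g$ vanishes on $M_{\sigma'}\setminus pG$, so $p\,\omega(pG)\le\omega(M_{\sigma'})\le N/p$. Consequently
\begin{equation}\label{cells}
\text{if $K\ne\F_p$, then every cell contains exactly $N/p^2$ points of $A$.}
\end{equation}

\smallskip
\textbf{Step 2:} \emph{The case $K=\{\sigma\}$.} Put
\[
g'=g+\sum_{t\equiv\sigma}g(1,t)\,(1_{pG}-1_{C_t}).
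\]
Then $g'\ge0$, $g'(0)=1$ and $\supp g'\subset H$. If $g(1,t)>0$, then $1_A*1_{C_t}=N/p^2=1_A*1_{pG}$. So $1_A*g'=1$. By Lemma~\ref{mixed}, $\wh{g'}$ vanishes on the classes of the $\chi_t$ with $g(1,t)>0$. Elsewhere $\wh{g'}\ge\wh g$. So $g'$ is a weak complement of $A$, and it has a dual set $A^*$ by Step 1. We may move each element of $A^*$ within its coset of $H^\perp$. Fix a slope $s\equiv\sigma$ of $A$, and arrange that $0\le\chi(1,s)<1/p$ for all $\chi\in A^*$. For $t$ as above, $\chi_t(1,s)$ has order $p$, so $\chi_t\notin D(A^*)$. Thus $A^*$ is a dual set for $g$.

\smallskip
\textbf{Step 3:} \emph{Structure when $|K|\ge2$.} The number $N/p^2=\omega(L_\sigma)$, $\sigma\in K$, is $\omega(C)$ or $p\,\omega(C)$. In the second case $\supp\mu_A$ is invariant under two of the groups $\ov L_\sigma$, and each of its points has mass $\omega(C)$. Then an occupied cell has $N/p$ points and $A$ lies in one column, which was excluded. So $N/p^2=\omega(C)$. For $\sigma\in K$ it follows that $g>0$ on $L_\sigma\setminus C$, so an occupied coset of $L_\sigma$ contains just one occupied coset of $C$. Hence $\mu_A=\omega(C)1_T$ with $|T|=p^2$. If $K\ne\F_p$, then $T$ is a transversal by \eqref{cells}. If $K=\F_p$, then $T$ is a grid satisfying the hypothesis of Lemma~\ref{power}.

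Call the intersections of $A$ with cosets of $C$ its \emph{fibres}. Put
\[
I=\{2\le i<n:g(p^i,0)=0\},\qquad J=\{2,\dots,n-1\}\setminus I .
\]
The fibres are homogeneous, of size $p^{|I|}$. It suffices to find $p^{2+|J|}$ characters with no difference in $\ZZ_A$.

Say that $\chi\notin C^\perp$ has \emph{level} $i$ if $\chi(1,0)$ has order $p^{i+1}$. Then $i\ge2$ and $\ker p\chi\subset H$. So $\chi\in\ZZ_A$ if and only if $\chi$ sums to zero on each column of $A$. Put $\rho_i(x,y)=x/p^{i+1}$ and $T^*=\{\chi^z:z\in T\}$. By Lemma~\ref{selfdual}, $T^*$ has no difference in $\ZZ_A$. If no element of $\ZZ_A$ has its level in $J$, we take $A^*=T^*+\sum_{i\in J}[0,p)\rho_i$.

Otherwise let $h$ be the largest element of $J$ which is the level of a zero. Such a zero may be taken to be $\psi/p^{h+1}$, where $\psi=x+p^{h-1}ry\in\Z_{p^{h+1}}$. The multiset $\psi(A)$ is invariant under translation by $p^h$. Let $\ell$ be $\psi$ modulo $p^2$, and consider the $k$ fibres on which $\ell$ takes a given value. Put $d=|I\cap[2,h)|$. Each fibre maps with the same multiplicity onto a set of size $p^d$, whose transform vanishes on $d$ fixed classes. The sum of these $k$ sets has one further class of zeros. So $p^{d+1}\mid kp^d$, that is, $p\mid k$. By Lemma~\ref{power}, $K\ne\F_p$. Thus $T$ is a transversal and $\ell$ is constant on its columns.

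From now on we use the coordinates $(\ell,y)$ on $\ov G$. In them $T$ is a comb, with base $X$ and teeth $Y_j$. Let $R$ be its set of compatible slopes. Write
\[
[k,\eta]=k\psi/p^{h+1}+\eta y/p^2,\qquad R'=\{\eta\in\Z_{p^2}:[1,\eta]\in\ZZ_A\}.
\]
If $z$ has coordinates $(a,b)$, then $\chi^z=[-p^{h-1}b,a]$. For a unit $k$, we have $[k,\eta]\in\ZZ_A$ if and only if $\eta/k\in R'$.

For $a\in A$, the $p$ values $\psi(a)+jp^h$ are all taken in the column of $a$. They are taken in different fibres, since $h\notin I$. Hence
\begin{equation}\label{same}
\text{the $p$ fibres in a column have the same image under $\psi$ modulo $p^h$.}
\end{equation}
Let $[k,\eta]$ have level $i\in J$ with $i<h$. By \eqref{same}, its sum over a column is the product of $\sum_{y\in Y_j}e(\eta y/p^2)$ and a sum over one fibre. The second factor is non-zero because $i\notin I$. So
\begin{equation}\label{low}
[k,\eta]\notin\ZZ_A\ \text{ if its level is in $J\cap[2,h)$ and $\eta$ is zero or a unit.}
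\end{equation}

\smallskip
\textbf{Step 4:} \emph{The case $R'\subset p\Z_{p^2}$.} Take $a,a'\in A$ with $\psi(a')=\psi(a)+p^h$. Their $y$-coordinates differ by a unit, so some $[1,\eta_0]$ with $p\mid\eta_0$ takes the same value at $a$ and $a'$. This character takes fewer than $p$ values on the points with $\psi\equiv\psi(a)\pmod{p^h}$. So $\eta_0\notin R'$. Put
\[
A^*=T^*+\sum_{i\in J,\,i\le h}[0,p)\,p^{h-i}[1,\eta_0]+\sum_{i\in J,\,i>h}[0,p)\rho_i .
\]
A difference lies in $T^*-T^*$ or has its level in $J$. Levels above $h$ contain no zeros. At level $h$ the difference is $[k,k\eta_0+\delta]$ with $\delta\in X-X$, and $\eta_0+\delta/k$ is $\eta_0$ or a unit. Below $h$ it is $[k,\delta]$, and \eqref{low} applies. So $A^*$ is a dual set.

\smallskip
\textbf{Step 5:} \emph{The case where $R'$ contains a unit $\eta$.} Now \eqref{same} also holds for $\psi+p^{h-1}\eta y$. So the common image in \eqref{same} is invariant under translation by $p^{h-1}$. Hence $h-1\in I$, $h\ge3$ and $n\ge4$. If $n=4$, then $h=3$, $I=\{2\}$ and $\ell=x$, which gives (a)--(c).

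In column $j$, fix a point $a$ and write $\psi=\psi(a)+p^{h-1}z$ at the points where this is possible. As $h-1\in I$ and $h\notin I$, the pairs $(y,z)$ form a comb with base $Y_j$, with constant multiplicity. For $\eta\in R'$, the values of $z+\eta y$ on this comb are equi-distributed modulo $p$ and invariant under translation by $p$. So they are distinct. Thus $(R,-R')$ is linked.

If linking is symmetric, there are an $R'$-comb $T'$, with base $X'$ and teeth $Y'_k$, and $R$-combs $T''_k$ with bases $Y'_k$. Put
\[
A^*=\bigcup_{k\in X'}\bigl([k,0]+(T''_k)^*\bigr)+\sum_{i\in J,\,i<h}[0,p)[p^{h-i},0]+\sum_{i\in J,\,i>h}[0,p)\rho_i .
\]
Note that $p^2$ divides $p^{h-1}$ and each $p^{h-i}$ occurring here. So a difference $[k,\eta]$ of level $h$ reduces modulo $p^2$ to a difference of $T'$, and $\eta/k\notin R'$. Differences with level in $J\cap[2,h)$ have $\eta\in Y'_k-Y'_k$ for some $k$, and \eqref{low} applies. Those of level above $h$ are not zeros. The remaining ones are $\chi^z$ with $z\in D(T''_k)\subset D(T)$, and Lemma~\ref{selfdual} applies. So $A^*$ is a dual set.
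\end{proof}

\begin{prop}\label{size}
For all $p$ and $n$, the size of a spectral set in $G$ is a power of $p$.
\end{prop}
\begin{proof}
Take a counterexample $A$ with $n$ minimal. Let $\Lambda$ be a spectrum, and put $N=|A|$, $g=g_\Lambda$ and $\mu=\mu_A$. By minimality and Lemma~\ref{thin}, $A$ lies in no coset of a maximal subgroup. Also $\supp g\not\subset H$. Otherwise $\Lambda$ is $H^\perp$-periodic, and its $N/p$ restrictions to $H$ form a spectrum of each column of $A$.

The set $K$ of mixed residues is non-empty. Otherwise $g$ vanishes on $M_\sigma\setminus pG$ for some $\sigma$ determined by $A$, which gives $N\ge p\,\omega(pG)$. Moreover some $\sigma'$ is not determined by $A$, so $A$ meets at most $p$ cells and $N\le p\,\omega(pG)$. This contradicts Lemma~\ref{thin}.

A \emph{piece} of $\Lambda$ is a set $\nu=\{z\in\ov G:\xi+\chi^z\in\Lambda\}$ with $\xi\in\Lambda$. By orthogonality and by Fourier inversion on a coset of $C$, every piece satisfies
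\begin{equation}\label{piece}
z\in D(\nu)\ \Rightarrow\ \wh\mu(\chi^z)=0,\qquad\qquad w+C\subset D(A)\ \Rightarrow\ \wh1_\nu(\chi^w)=0 .
\end{equation}
A slope $s$ of $A$ has $\chi_s\notin\ZZ_A$ if its residue $\sigma$ is mixed, by the proof of Lemma~\ref{mixed}. So by \eqref{piece} and \eqref{bal}, every piece is $\sigma$-balanced for $\sigma\in K$. By Lemma~\ref{mixed}, some piece determines $\sigma$.

\smallskip
\textbf{Claim:} \emph{Some piece has a cell whose size is not divisible by $p$.}

Suppose not, and let $\sigma\in K$. On a secant $\sigma$-line of a piece we must have $c=p$ in \eqref{sec}. So, after a translation, $0\in\Lambda$ and $\Lambda$ has $p^2$ elements in $L_\sigma^\perp$. By \eqref{piece} all $\sigma$-lines of $A$ have size $N/p$. So $A$ meets a coset of $L_\sigma$ in a set $X$ of size $N/p^2$. Parseval's identity gives $\sum_{\xi\in\Lambda}|\wh1_X(\xi)|^2=N|X|=p^2|X|^2$. Hence $\wh1_X(\xi)=0$ for all other $\xi\in\Lambda$. For $z\in D(X)$ we have $\wh1_\Lambda(z)=0$, so $\xi(z)$ has order $p$ for some $\xi\in\Lambda$. Different classes $z$ give restrictions of different orders to the cyclic group $L_\sigma$. So if $D(X)$ consists of $d$ classes, then $p^d$ divides $|X|$, and $|X|\le p^d$. Then $N=p^{d+2}$, a contradiction.

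\smallskip
Fix a piece $\nu$ as in the Claim. Every $\sigma$ determined by $A$ is mixed. Otherwise $\wh1_\Lambda$ vanishes on a cell $(1,s)+pG$. Then $e(\xi(1,s))$ sums to zero over the points of $\Lambda$ in each coset of $(pG)^\perp$, contrary to the Claim.

\smallskip
\textbf{Case 1:} \emph{$(p,p\sigma)\notin D(A)$ for all $\sigma\in K$.} Let $T=\supp\mu$ and $k=|K|$. For $\sigma\in K$, each occupied $\sigma$-line has exactly $p$ points of $T$, of equal mass. So $\mu$ is constant on $T$, and $p$ divides $|T|$. An occupied cell $P$ lies on a secant, so it has $m(P)<p$ points of $T$. If its column has $m'$ points, then $|T|=m'+k(p-m(P))$. Hence $m(P)$ depends only on the column. Reducing modulo $p$, we see that each occupied column has exactly $k$ occupied cells. The Cauchy--Davenport theorem, applied to two columns, gives $k\ge\min(p,2k-1)$. If $k=1$, then $A$ lies on a line. So $k=p$, and $T$ is a grid satisfying the hypothesis of Lemma~\ref{power}.

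By that lemma, $\wh\mu(\chi^z)\ne0$ for all $z\in\ov H$ of order $p^2$. So by \eqref{piece}, $\nu$ has at most one occupied cell in each column. All $\sigma$-lines of $\nu$ have size divisible by $p$. Adding up the lines through an occupied cell shows that its size is divisible by $p$. This contradicts the choice of $\nu$.

\smallskip
\textbf{Case 2:} \emph{$(p,p\sigma)\in D(A)$ for some $\sigma\in K$.} By \eqref{piece}, the $\sigma$-lines of any piece have equal size, so $p^2$ divides the size of the piece. Thus the restriction of $\Lambda$ to $C$ is $p^2$ times a multiset. Its transform vanishes wherever $g$ does on $C$, so $p^2\omega(C)$ divides $N$. Hence
\begin{equation}\label{big}
N\ge2p^2\omega(C).
\end{equation}
It follows that $(p,p\sigma)\in D(A)$ for every $\sigma\in K$, since otherwise $|\supp\mu|\le p^2$. So for $\sigma\in K$, each occupied coset of $\ov L_\sigma$ has $c=|\nu|/p^2$ points of $\nu$.

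We show that $\nu$ is a grid. This is clear if no cell has two points of $\nu$. Otherwise, by \eqref{piece}, $A$ is equi-distributed over the cosets of a maximal subgroup. If $A$ met at most $p$ cells, it would meet exactly $p$, with equal sizes, and \eqref{sec} would put them on one line. So $A$ meets more than $p$ cells, and $K=\F_p$. The size $m_j$ of a cell of $\nu$ then depends only on its column, and $\sum m_j=pc$. At least two $m_j$ are non-zero, by the choice of $\nu$. Counting through a point of the cell gives $m_j\ge1+p(c-1)$ for these. So $c=1$, and $\nu$ is a grid.

Put $\phi=f_\nu$. By Lemma~\ref{selfdual} and \eqref{piece}, $\mu*\phi=N/p^2$, and $\nu$ has no slope in common with $A$. So for $w\in\supp\mu$, only the restriction of $\phi$ to $\ov H$ contributes to $\mu*\phi(w)$.

Let $b$ be the value of $\phi$ on $V\setminus\{0\}$. Then $\phi(V)=1+(p-1)b=\sum m_j^2/p<p$, so $b<1$. Also $\phi(\ov H)=p\,\phi(V)$, and $\phi$ vanishes on $p\ov G\setminus V$. For $z\in\ov H$ of order $p^2$ with $\phi(z)>0$, \eqref{piece} gives $\mu(w+\langle z\rangle)=\mu(w+\ov H)/p$. Therefore
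\[
\frac N{p^2}=(1-b)\mu(w)+b\,\mu(w+V)+\frac{\phi(V)}p\Bigl(\frac{\mu(w+\ov H)}p-\mu(w+V)\Bigr).
\]
If $b>0$, then $\mu(w+\ov H)=N/p$ by \eqref{piece}. So in all cases the identity simplifies to
\[
\frac N{p^2}=\mu(w)-\frac{\mu(w+V)}p+\frac{\mu(w+\ov H)}{p^2}.
\]
Choose $w$ in a column of mass at most $N/2$. Then $N/(2p^2)<\mu(w)\le\omega(C)$, contrary to \eqref{big}.
\end{proof}

\section{Tiles $\Rightarrow$ Spectral sets}\label{sec:ts}

Assume that $n\le4$ or that linking is symmetric. (The groups with $n\le1$ are thin, and are covered by Lemma~\ref{thin}.) Let $A\oplus B=G$. To show that $B$ is spectral, it is enough to find a dual set for the weak complement $f_B$ of $A$.

By Proposition~\ref{dual}, we only have to exclude the case where $n=4$ and (a)--(c) hold. In that case $\mu_B*1_T$ is constant. No slope of $B$ is a slope of $A$, so all slopes of $B$ are compatible with the comb $T$. By Lemma~\ref{redei}, $B$ determines at most one residue. This contradicts (a).

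\section{Spectral sets $\Rightarrow$ Tiles}\label{sec:st}

Keep the same assumption. Since $\wh G\cong G$, it suffices to show that a spectrum $\Lambda$ of a set $A\subset G$ tiles $\wh G$. By Proposition~\ref{size}, $|A|$ is a power of $p$. If $g_\Lambda$ has a dual set, we are done. By Proposition~\ref{dual}, we may therefore assume that $n=4$ and that (c) holds.

Identify $\Omega=\{(p^2z,y)\}\le G$ with $\Z_{p^2}^2$ by the coordinates $(y,z)$. Each $\xi\in\Lambda$ restricts on $\Omega$ to some $\chi^w$. Let $\mu$ be the multiset of these $w$, and let $T_0$ be one of the combs in (c). For $v\in D(T_0)$ we have $\wh1_\Lambda(v)=0$, so $\wh\mu(\chi^v)=0$. By Lemma~\ref{selfdual}, $\mu*1_{T_0}$ is constant.

A slope $s$ of $\mu$ comes from a difference of $\Lambda$ of level $3$. This character sums to zero on each column of $A$, so $\wh1_{T_0}(\chi_s)=0$. By Lemma~\ref{selfdual}, $s$ is compatible with $T_0$. Lemma~\ref{redei} now shows that $\Lambda$ lies in a coset of a maximal subgroup of $\wh G$. This subgroup is thin or isomorphic to $\Z_{p^3}\times\Z_{p^2}$. A translate of $\Lambda$ is spectral in it, hence tiles it, and hence tiles $\wh G$.

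This proves Theorem~\ref{main}(1), and the implication $(4)\Rightarrow(1)$ of Theorem~\ref{dich}.

\section{Counterexamples}\label{sec:counter}

Assume that $(R,R')$ is linked and $(R',R)$ is not. We show that both implications fail in $\Z_{p^5}\times\Z_{p^2}$ and in $\Z_{p^4}\times\Z_{p^3}$. This completes Theorem~\ref{dich} and, by Lemma~\ref{five}, Theorem~\ref{main}.

By Lemma~\ref{few}, $R$ and $R'$ have at most $p-1$ elements. Each meets two residue classes modulo $p$, so $p\ge3$. Indeed, for any digit sets $X,Y$, the comb $\{(x,y+s_0x):x\in X,\ y\in Y\}$ is compatible with all $s\equiv s_0\pmod p$ other than $s_0$. If $R$ or $R'$ lay in one residue class, such combs would link $(R',R)$.

Let $G_0=\Z_{p^4}\times\Z_{p^2}$, with $C$, $H$ and $\Omega$ as above. Let $(S,S')$ be $(R,R')$ or $(R',R)$. An \emph{$(S,S')$-set} is a set
\[
W=\{(x+p^2z,y):x\in X,\ (y,z)\in T_x\}\subset G_0,
\]
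where $\bigcup_{x\in X}\{x\}\times Y_x$ is an $S$-comb and each $T_x$ is an $S'$-comb with base $Y_x$. Such a set exists if and only if $(S,S')$ is linked.

Let $\delta$ be the indicator of $0$ on $\F_p$, and put
\[
V_0=\{(p^2z,py):y\in\F_p,\ z\equiv\delta(y)\bmod p\}.
\]
Let $V_1,\dots,V_{p-1}$ list the subgroups $\langle(p^2s',1)\rangle$, $s'\in S'$, with repetitions allowed. The \emph{layers} are the following sets of size $p^3$; there are at most $p$ of them:
\[
A_*=\bigcup_{i=0}^{p-1}\bigl((pi,0)+V_i\bigr),\qquad
A_s=\{(x,sx):x\in[0,p^2)+p^3\Z_{p^4}\}\quad(s\in S).
\]
We identify $(\xi,\eta)\in G_0$ with the character $\xi x/p^4+\eta y/p^2$.

\begin{lem}\label{layers}
The common tiling complements of the layers are the $(S,S')$-sets. Their common spectra are the $(-S',-S)$-sets.
\end{lem}
\begin{proof}
In the coordinates $(y,z)$ on $\Omega$, the set $D(V_0)$ consists of the non-zero elements with $p\mid y$, except those with $y=0$ and $z$ a unit. So the complements of $V_0$ in $\Omega$ are the combs. The common complements of all the $V_i$ are the $S'$-combs.

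It follows that an $(S,S')$-set $W$ tiles with $A_*$, column by column. It tiles with $A_s$, because the images of $W$ and $A_s$ tile $G_0/C$ and their fibres tile $C$.

Conversely, let $W$ be a common complement. The set $A_*-A_*$ contains a coset of $V_1$ which generates the cyclic group $H/V_1$. So $D(A_*)$ contains every element whose $x$-coordinate has valuation $1$. Each column of $W$ therefore lies in one coset of $\Omega$. It has at most $p^2$ points, hence exactly $p^2$, and it is an $S'$-comb. The image of $W$ in $G_0/C$ is then a comb whose teeth are the bases of these combs. It is an $S$-comb because $(1,s)\in D(A_s)$.

For the spectra, we have $\wh1_{A_*}(\xi,\eta)=\sum_ie(\xi i/p^3)\wh1_{V_i}(\xi,\eta)$. For $i\ge1$, $\wh1_{V_i}$ is non-zero exactly when $\eta+s'\xi\equiv0\pmod{p^2}$. If $a\ne0$, the function $\eta y+a\delta(y)$ has non-zero sum and does not permute $\F_p$. So $\wh1_{V_0}$ vanishes exactly when $\xi$ is a unit, or $p^2\mid\xi$ and $\eta$ is a unit. There are three cases.
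\begin{itemize}
\item If $\xi$ is a unit, the numbers $e(\xi i/p^3)$ are linearly independent over $\Q(e(1/p^2))$. So $\wh1_{A_*}=0$ if and only if $\eta/\xi\notin-S'$.
\item If $\xi$ has valuation $1$, then $\wh1_{A_*}\ne0$. For $\eta$ a unit, only $V_0$ contributes. For $p\mid\eta$, use linear independence over $\Q(e(1/p))$.
\item If $\xi=p^2z$, then $\wh1_{A_*}=0$ if and only if $\eta$ is a unit, or $\eta=0$ and $z$ is a unit.
\end{itemize}
Also $\wh1_{A_s}=0$ if and only if $\xi+p^2s\eta$ has valuation $0$, $2$ or $3$. So the common zeros of the layers are:
\begin{itemize}
\item $(\xi,\eta)$ with $\xi$ a unit and $\eta/\xi\notin-S'$;
\item $(p^2z,\eta)$ with $\eta$ a unit and $z/\eta\notin-S$;
\item $(p^2z,0)$ with $z$ a unit.
\end{itemize}
A set with all its differences in this list meets at most $p$ cosets of $\Omega$, each in at most $p^2$ points. If it has $p^3$ points, the list says exactly that it is a $(-S',-S)$-set.
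\end{proof}

Let $G$ be $\Z_{p^5}\times\Z_{p^2}$ or $\Z_{p^4}\times\Z_{p^3}$. Embed $G_0$ with index $p$, by multiplying the first or the second coordinate by $p$. Let $A\subset G$ be obtained by placing a translate of a layer in each coset of $G_0$, using every layer. Then $|A|=p^4$. We claim that
\begin{equation}\label{cover}
G\setminus G_0\subset D(A).
\end{equation}
Let $u\in G\setminus G_0$ and $s\in S$. Every coset other than $G_0$ contains a generator of $\langle u\rangle$, and $u+\langle pu\rangle$ lies in the class of $u$. So it suffices to prove $A_*-A_s+\langle pu\rangle=G_0$.

In the coordinates of $G_0$, the group $\langle pu\rangle$ is generated by some $(1,pa)$ in the first case, and by some $(pa,1)$ in the second. In both cases $V_i+\langle pu\rangle\supset C$ for some $i\ge1$. In the second case, choose $s'\in S'$ with $pa\not\equiv p^2s'\pmod{p^3}$; this is possible since $S'$ meets two residue classes. Finally $A_s+C=\langle(1,s)\rangle$, and $\langle(1,s)\rangle+V_i=G_0$. This proves \eqref{cover}.

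\smallskip
\textbf{A tile which is not spectral.} Take $(S,S')=(R,R')$. By Lemma~\ref{layers}, the layers have a common complement, so $A$ is a tile. Suppose that $A$ has a spectrum $\Lambda$. By \eqref{cover}, $\wh1_\Lambda$ vanishes outside $G_0$, so $\Lambda$ is $G_0^\perp$-periodic. Its $p^3$ restrictions to $G_0$ form a spectrum of every layer. By Lemma~\ref{layers}, $(R',R)$ is then linked, a contradiction.

\smallskip
\textbf{A spectral set which is not a tile.} Take $(S,S')=(R',R)$. The layers have a common spectrum, and its preimage in $\wh G$ is a spectrum of $A$. Suppose that $A\oplus B=G$. By \eqref{cover}, $B$ lies in one coset of $G_0$. So a translate of $B$ is a common complement of the layers, and again $(R',R)$ is linked. This contradiction completes the proof. \qed

\end{document}
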